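# Small trees, exactly

Claude

*Autonomous unpublished manuscript*

**Abstract**

Given $n$ points, the $k$MST problem asks for a shortest tree spanning $k$ of them. We solve it exactly in $\mathbb R^d$, for every fixed $d\ge2$ and every fixed norm, in deterministic time $2^{O(k^{1-1/d})}n+O(n\log n)$. In the plane this is $2^{O(\sqrt k)}n+O(n\log n)$. The same bound holds for a shortest path or tour through $k$ points. It extends the known $2^{O(n^{1-1/d})}$ bound for Euclidean TSP to the case where the points must also be chosen. A smaller order of exponent would contradict the Exponential Time Hypothesis.

We also settle the open case in the classification of short trees by Ravi, Sundaram, Marathe, Rosenkrantz and Ravi. Minimizing diameter cost under uniform distances is NP-hard, even to approximate within a factor below $4/3$.

# 1 Introduction

## 1.1 Motivation: small trees

A survey has found a million possible sites for wind turbines, and a hundred turbines are to be built. Which sites can be joined with the least cable? This is the $k$MST problem of Ravi et al. [13]. Asking for a path or a closed tour instead gives the $k$-path problem and the $k$TSP.

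Ravi et al. proved that the $k$MST problem is NP-hard for points in the plane. They then pursued approximation algorithms and exact algorithms for special inputs. The first direction has advanced greatly. Points in the plane admit approximation schemes [1, 12], and for general graphs Garg's factor 2 [9] was recently lowered to 1.94281 [10]. We do not improve these ratios. Our subject is the second direction, where the geometric algorithm of [13] requires the points to lie on the boundary of a convex region.

## 1.2 Exact algorithms

We allow arbitrary sets of distinct points. As usual for exact geometric algorithms, distances can be computed, added and compared at unit cost.

**Theorem 1.1** *Fix $d\ge2$ and a norm on $\mathbb R^d$. The $k$MST, $k$-path and $k$TSP problems on $n$ points can be solved deterministically in time*
$$2^{O(k^{1-1/d})}\,n+O(n\log n).$$

In particular, the Euclidean and rectilinear problems in the plane are solvable in polynomial time for $k=O(\log^2 n)$.

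**Theorem 1.2** *For any fixed $d\ge 2$, an algorithm for the Euclidean $k$MST problem in $\mathbb R^d$ with running time $2^{o(k^{1-1/d})}n^{O(1)}$ would contradict the Exponential Time Hypothesis.*

In general graphs, color coding gives time $2^{O(k)}n^{O(1)}$. See Hajiaghayi and Mittal [11] for recent exact bounds in terms of $n$. For points, one can restrict the search to near neighbors, as Eppstein and Erickson [7] do for other $k$-point problems, and then apply the separators of Smith and Wormald [14]. This combination gives an exponent $O(k^{1-1/d}\log k)$.

The closest earlier work is the $2^{O(n^{1-1/d})}$ algorithm for Euclidean TSP of de Berg, Bodlaender, Kisfaludi-Bak and Kolay [2], which is the case $k=n$ of Theorem 1.1 for tours. We follow them in combining a packing property, a separator with few points near it, and the representative sets of [4]. Their count of possible separators uses the fact that every input point is on the tour. For us, unused points may greatly outnumber used ones.

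We overcome this by a trade-off. Where the input is very dense, an optimal solution must be short, and therefore has few edges to cut. Where it is less dense, each cut edge is cheap to name. Naming points by their ranks in a sorted list lets a single inequality cover both cases and all edge lengths.

## 1.3 Short trees

Suppose each pair of nodes has a requirement $r_{ij}\ge0$, and any pair may be joined by an edge of length one. The *diameter cost* of a spanning tree $T$ is $\max_{i,j}r_{ij}\operatorname{dist}_T(i,j)$. Ravi et al. [13] give a polynomial-time algorithm for two requirement values and observe that a star is always a 2-approximation. The general problem is the entry marked open in their Table 1.

**Theorem 1.3** *With unit distances and requirements in $\{0,1,3\}$, it is NP-complete to decide whether some spanning tree has diameter cost at most 3. Hence approximation within a factor below $4/3$ is NP-hard.*

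Section 2 presents the algorithm, and Section 3 proves that it finds an optimum. Sections 4 and 5 prove the two hardness results. We end with some open questions.

# 2 The exact algorithm

All hidden constants depend only on $d$ and the norm. Assume $k\ge3$, and put
$$K=k^{1-1/d},\qquad \gamma=\frac1{2d+2},\qquad \delta=\frac1{2\cdot5^d},\qquad D_j=c_1K(j/k)^{1/8}.$$
The constant $c_1\ge1$, and a second constant $c_0$, will be fixed in Section 3. Note that $D_j\ge1$ for $j\ge1$.

Graphs may have parallel edges but no loops. The sum $H+H'$ takes the union of the vertex sets and keeps all edges of both graphs. A graph on input points is *feasible* if it is connected, has exactly $k$ vertices, and obeys the *degree rule*:

- for trees, there is no restriction;
- for paths, every degree is at most two;
- for tours, every degree is exactly two.

A shortest feasible graph is a tree, path or tour, respectively.

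## 2.1 Subproblems and splits

A *subproblem* is a triple $(Q,B,j)$, where $Q$ and $B\ne\emptyset$ are disjoint sets of input points. The points of $B$ have been chosen, and $j$ more are to be chosen from $Q$.

Call a set $X$ of positive integers *$D$-light* if $\sum_{o\in X}o^\gamma\le D^{1+\gamma}$. For $j>1/\delta$, a *split* of $(Q,B,j)$ is obtained as follows.

1. Choose $z\in Q$. List $Q$ as $q_1,q_2,\dots$ in nondecreasing order of $\|q-z\|_\infty$, breaking ties by a fixed order.
2. Choose $1\le a\le|Q|$ and a $D_j$-light set $X\subseteq\{1,\dots,a\}$. Put
$$Z=\{q_{a+1-o}:o\in X\},\qquad Q_1=\{q_1,\dots,q_a\}\setminus Z,\qquad Q_2=\{q_{a+1},q_{a+2},\dots\}.$$
We call $o$ the *offset* of $q_{a+1-o}$.
3. Choose integers $0\le j_1,j_2\le(1-\delta)j$ with $j_1+j_2+|Z|=j$.

For $1\le j\le1/\delta$, a split consists of any $j$-element set $Z\subseteq Q$, with $Q_1=Q_2=\emptyset$ and $j_1=j_2=0$. In both cases the *children* of the split are $(Q_i,B\cup Z,j_i)$ for $i=1,2$.

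A *piece* for $(Q,B,j)$ is a graph $H$ on $B\cup J$, where $J\subseteq Q$ and $|J|=j$, such that every component meets $B$ and every point of $J$ obeys the degree rule. For paths and tours we also require degree at most two on $B$.

A *completion* of $H$ is a graph $H'$ whose vertex set contains $B$ and avoids $Q$, such that $H+H'$ is feasible. A subfamily $\mathcal A'$ of a family $\mathcal A$ of pieces *represents* $\mathcal A$ if, whenever $H'$ completes some $H\in\mathcal A$, it also completes a member of $\mathcal A'$ that is no longer than $H$.

We use the following theorem of Bodlaender, Cygan, Kratsch and Nederlof [4].

> Given $M$ weighted partitions of a nonempty set $B$, one can select at most $2^{|B|-1}$ of them, in time $M^{O(1)}2^{O(|B|)}$, with the following property. For every partition $\pi$ of $B$, the least weight of a partition whose join with $\pi$ is $\{B\}$ is the same among the selected partitions as among all $M$. The weights are used only in comparisons.

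The graph $H+H'$ is connected exactly when every component of $H'$ meets $B$ and the partitions of $B$ induced by $H$ and $H'$ have join $\{B\}$. For trees we apply the theorem directly to the partitions induced by the pieces. For paths and tours we apply it separately to each degree vector on $B$. This *reduces* any family of pieces to a representing subfamily of size at most $6^{|B|}$.

## 2.2 The algorithm and its running time

**Algorithm Small-Network**

1. For each input point $p$, compute the set $N(p)$ of its $\min\{n-1,c_0k^d\}$ nearest other points in Euclidean distance.
2. For each $p$, compute Table$(N(p),\{p\},k-1)$.
3. Output a shortest feasible graph in these tables.

**Procedure Table$(Q,B,j)$**

1. If $j=0$, start with the family containing the edgeless graph on $B$. For each pair $e$ of points of $B$ in turn, add $H+e$ for every current member $H$, discard graphs that are not pieces, and reduce. Return the result.
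2. Otherwise, for each split compute the tables of its two children. Collect all sums $H_1+H_2$, with one summand from each table, that are pieces for $(Q,B,j)$.
3. Reduce the collected family and return it.

**Lemma 2.1** *For $D\ge1$ there are $2^{O(D)}$ sets that are $D$-light, and each has at most $2D$ elements.*

**Proof:** A $D$-light set satisfies $\sum_{o\in X}(o/D)^\gamma\le D$. It therefore has at most $D$ elements larger than $D$, and at most $D$ others. The number of such sets is at most
$$\sum_X \exp\Big(D-\sum_{o\in X}(o/D)^\gamma\Big)
=e^D\prod_{o\ge1}\big(1+e^{-(o/D)^\gamma}\big)
\le\exp\Big(D+D\int_0^\infty e^{-u^\gamma}du\Big),$$
where the first sum ranges over all finite sets of positive integers. The integral is finite. □

Subsets of light sets are light, so backtracking lists the light subsets of $\{1,\dots,a\}$ in time polynomial in $a$ per set.

At recursion depth $i$ we have $j\le(1-\delta)^ik$, so the depth is $O(\log k)$. Since $|Q|=O(k^d)$, a subproblem at depth $i$ has at most
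$$k^{O(1)}\,2^{O(K(1-\delta)^{i/8})}$$
splits. Multiplying over all depths gives $2^{O(K+\log^2k)}=2^{O(K)}$ calls for each $p$.

The same geometric series shows that $|B|=O(K)$ in every call. Each call therefore takes $2^{O(K)}$ time apart from its recursive calls. The sets $N(p)$ can be computed in time $O(n\log n+k^dn)$ by the algorithm of Callahan and Kosaraju [5]. The total is $2^{O(K)}n+O(n\log n)$.

# 3 The proof of optimality

Fix an optimal solution $T$, and let $L>0$ be its length. We show that the few splits tried by the algorithm suffice to take $T$ apart.

## 3.1 Two properties of an optimal solution

The first property is a version of the packing property used in [2].

**Lemma 3.1** *For any axis-parallel cube of side $x$, only $O(1)$ edges $uv$ of $T$ have an endpoint in the cube and satisfy $\|u-v\|_\infty\ge x$.*

**Proof:** Write each such edge as $(u,v)$ with $u$ in the cube. By equivalence of norms, its length is at least $\beta x$ for a constant $\beta>0$. Divide the cube into $O(1)$ cells of diameter at most $\beta x/4$. Divide the unit sphere into $O(1)$ sets of diameter at most $1/4$. Both diameters are measured in the given norm.

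Classify the edges by the cell containing $u$ and the set containing $(v-u)/\|v-u\|$. For a path or tour, also fix a direction of traversal and record whether $(u,v)$ agrees with it. There are $O(1)$ classes, and we claim that each has at most one edge.

Suppose distinct edges $(u,v)$ and $(u',v')$ are in one class, with lengths $b\ge b'$. Then
$$\|u-u'\|\le b'/4,\qquad \|v-v'\|\le b'/4+(b-b')+b'/4=b-b'/2.$$

For trees, delete $uv$. The points $u'$ and $v'$ remain in one component, so one of $uu'$ and $vv'$ reconnects the tree. Both are shorter than $b$.

For paths and tours, the two edges are traversed in the same direction. Replacing them by $uu'$ and $vv'$ reverses the part between them and gives a shorter path or tour.

Each case contradicts optimality. □

The second property concerns all input points, including those that $T$ does not use.

**Lemma 3.2** *An axis-parallel cube of side $\sigma$ contains $O\big(k+(\sigma k/L)^d\big)$ input points.*

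**Proof:** Suppose it contains $N\ge k$ points. Divide it into $s^d$ equal cubes, where
$$s=\lfloor(N/k)^{1/d}\rfloor\ge\tfrac12(N/k)^{1/d}.$$
One of these contains at least $k$ points.

Any $k$ points in a unit cube have a tour of length $O(k^{1-1/d})$ [8]. To obtain one, divide the cube into $\lceil k^{1/d}\rceil^d$ cells and visit the cells in snake order. Consequently
$$L=O\big((\sigma/s)k^{1-1/d}\big)=O(\sigma k/N^{1/d}),$$
which gives the bound on $N$. □

Let $p$ be any vertex of $T$. All of $T$ lies in a Euclidean ball of radius $O(L)$ about $p$. By Lemma 3.2, that ball contains $O(k^d)$ input points. We can therefore choose the integer $c_0$ so that
$$V(T)\subseteq N(p)\cup\{p\}.\tag{1}$$

## 3.2 A separator with small offsets

**Lemma 3.3 (Separator lemma.)** *The following holds if $c_1$ is sufficiently large. Let $(Q,B,j)$ be a subproblem such that $J=V(T)\cap Q$ has $j\ge1$ points. Then there is a split with $Z\subseteq J$ and $j_i=|J\cap Q_i|$ for $i=1,2$, such that no edge of $T$ joins $J\cap Q_1$ to $J\cap Q_2$.*

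**Proof:** If $j\le1/\delta$, take $Z=J$. Otherwise let $h=\lceil\delta j\rceil\ge2$.

*Choosing the center.* Among the closed $\ell_\infty$-balls that are centered at a point of $J$ and contain at least $h$ points of $J$, take one of least radius. Call its center $z$, and rescale so that its radius is one. Write $C_t$ for the closed $\ell_\infty$-ball of radius $t$ about $z$.

The cube $C_2$ is a union of $5^d$ cubes of side $4/5$. By minimality, each has at most $h-1<\delta j$ points of $J$. Thus, for every $t\in[1,2]$,
$$\delta j\le|J\cap C_t|\le j/2.$$

Let $E$ be the set of edges of $T$ with both ends in $J$ and at least one end in $C_2$. An edge of $E$ is *cut* by $t$ if exactly one of its ends lies in $C_t$. Take $a=|Q\cap C_t|$, and let $Z$ consist of the inner ends of the cut edges.

For every $t\in[1,2]$, this choice meets all the requirements except possibly that the set $X$ of offsets of $Z$ be $D_j$-light. If $E$ is empty, then so is $X$. Assume from now on that $E\ne\emptyset$.

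*Edge lengths.* For $e=uv\in E$, put $\ell_e=\min\{1,\|u-v\|_\infty\}$, and let $\Lambda=\sum_{e\in E}\ell_e$. For $0<x\le1$, cover $C_2$ by $O(x^{-d})$ cubes of side $x$. Lemma 3.1 gives
$$|\{e\in E:\ell_e\ge x\}|=O(x^{-d}).\tag{2}$$
Since $|E|\le j$, it follows that
$$\Lambda\le\int_0^1\min\{j,O(x^{-d})\}\,dx=O(j^{1-1/d}).\tag{3}$$

Next consider $\sum_e\ell_e^{1+\gamma}$. For any $x>0$, the edges with $\ell_e\le x$ contribute at most $x^\gamma\Lambda$. Group the other edges into the ranges $(2^ix,2^{i+1}x]$. By (2), and because $1+\gamma<d$, they contribute $O(x^{1+\gamma-d})$. Taking $x=\Lambda^{-1/(d-1)}$ yields
$$\sum_{e\in E}\ell_e^{1+\gamma}=O\big(\Lambda^{1-\gamma/(d-1)}\big).\tag{4}$$

*The number of candidates.* Let $N$ be the number of input points in $C_2$. We have $\Lambda=O(L)$, so Lemma 3.2 gives $N=O(k+(k/\Lambda)^d)$. By (3), $\Lambda=O(K)$, so the first term is bounded by a constant times the second. Hence
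$$N=O\big((k/\Lambda)^d\big).\tag{5}$$

*Choosing the radius.* Let $r_1\le\dots\le r_N$ be the $\ell_\infty$-distances from $z$ to these points. Call $t$ *crowded* if, for some $w\ge0$, the interval $[t-w,t]$ contains more than $8Nw$ of the $r_i$, counted with multiplicity.

Every crowded $t$ lies in an interval $[r_i,\,r_i+m/(8N))$ that contains at least $m$ of the distances, for some $1\le i,m\le N$. There are finitely many such intervals. A minimal subfamily with the same union covers each real number at most twice. Its total length is therefore at most $2N/(8N)=1/4$.

Now choose $t$ uniformly from $[1,2]$. It is crowded with probability at most $1/4$, and it cuts $e$ with probability at most $\ell_e$. By Markov's inequality, some uncrowded $t$ satisfies
$$\sum_{e\text{ cut}}\ell_e^\gamma\le2\sum_{e\in E}\ell_e^{1+\gamma}.\tag{6}$$
Fix this $t$.

*Bounding the offsets.* Let $u$ be the inner end of a cut edge $e$. Its offset is at most the number of distances $r_i$ in $[\|u-z\|_\infty,t]$. If $\ell_e<1$, this interval has length at most $\ell_e$, so the offset is at most $8N\ell_e$. If $\ell_e=1$, the same bound holds because every offset is at most $N$.

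Combining (4), (5) and (6), we obtain
$$\sum_{o\in X}o^\gamma\le(8N)^\gamma\sum_{e\text{ cut}}\ell_e^\gamma
=O(k^{d\gamma}\Lambda^\theta),\qquad
\theta=1-\gamma\Big(d+\frac1{d-1}\Big).$$
Our choice of $\gamma$ makes $\theta\ge1/2$. Thus the bound decreases with $\Lambda$, although a smaller $\Lambda$ permits more candidates in (5).

Finally, $k^{d\gamma}=K^{\gamma d^2/(d-1)}$, so $k^{d\gamma}K^\theta=K^{1+\gamma}$. Using (3),
$$\sum_{o\in X}o^\gamma
=O\big(K^{1+\gamma}(j/k)^{\theta(1-1/d)}\big)
=O\big(K^{1+\gamma}(j/k)^{1/4}\big).$$
Since $(1+\gamma)/8\le1/4$, this is at most $D_j^{1+\gamma}$ for sufficiently large $c_1$. □

## 3.3 The final analysis

Let $\mathcal A(Q,B,j)$ be the family that Table would return if it never reduced.

**Lemma 3.4** *Table$(Q,B,j)$ represents $\mathcal A(Q,B,j)$.*

**Proof:** Representation is transitive, so it suffices to check the steps that build new graphs.

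For $j=0$, if $H'$ completes $H+e$, then $H'+e$ completes $H$. Induction on the pairs processed proves the claim.

For $j>0$, we use induction on $j$. Suppose that $H'$ completes a piece $H_1+H_2$ arising from a split. Then $H_2+H'$ completes $H_1$. We may replace $H_1$ by a graph $H_1^*$ in the first child's table that is no longer and has the same completion. Now $H_1^*+H'$ completes $H_2$, and we likewise replace $H_2$ by some $H_2^*$ in the second child's table.

The graph $H_1^*+H_2^*+H'$ is feasible, and $H'$ avoids $Q$. Hence $H_1^*+H_2^*$ meets the degree conditions for a piece, and each of its components meets $B$. It is therefore collected in Step 2. □

Say that $(Q,B,j)$ *agrees with $T$* if $B\subseteq V(T)$, the set $J=V(T)\cap Q$ has $j$ points, and all neighbors of $J$ in $T$ lie in $B\cup J$.

**Lemma 3.5** *Suppose $(Q,B,j)$ agrees with $T$. Let $H$ be a subgraph of $T$ with vertex set $B\cup J$ that contains every edge of $T$ incident with $J$. Then $H\in\mathcal A(Q,B,j)$.*

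**Proof:** The points of $J$ have the same degrees in $H$ as in $T$. Every component of $H$ meets $B$, because $T$ is connected. Thus $H$ is a piece. If $j=0$, it is a simple graph on $B$ and is generated in Step 1.

If $j>0$, take the split given by Lemma 3.3. Both children agree with $T$. Give the second child the edges of $H$ incident with $J\cap Q_2$, and give the first child all other edges. By induction on $j$, the two resulting graphs belong to the children's families. Their sum is $H$. □

Let $p\in V(T)$. By (1), the subproblem $(N(p),\{p\},k-1)$ agrees with $T$. Lemma 3.5 places $T$ in its unreduced family, and the one-vertex graph on $p$ completes $T$. By Lemma 3.4, the computed table contains a feasible graph of length at most $L$. This proves Theorem 1.1.

# 4 A matching lower bound

An *induced grid graph* has a vertex set $U\subset\mathbb Z^d$, with edges between points at distance one. De Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden [3] show that a $2^{o(|U|^{1-1/d})}$ algorithm for the Steiner tree problem on these graphs would contradict the Exponential Time Hypothesis.

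We reduce from that problem, following the idea in [13] of attaching extra points to terminals. Here one extra point per terminal suffices, which keeps $k$ linear in the size of the instance.

Let $m=|U|$. The question is whether some connected set of $s$ vertices contains a given terminal set $R$. We may assume that the graph is connected and that $|R|\le s\le m$. Give each terminal a twin at distance $\eta=1/(20m)$, and put $k=s+|R|\le2m$.

If the answer is yes, some tree on $k$ points has length at most $s-1+m\eta$.

Conversely, consider any tree on $k$ points, and identify each twin with its terminal. The result is a connected graph on at least $s$ grid points. If there are exactly $s$, they include all of $R$.

Take a spanning tree of this graph. Each of its edges had length at least $1-2\eta$, and at least $\sqrt2-2\eta$ if its ends are not adjacent in the grid. If the answer is no, then either there are more than $s$ grid points or some edge is of the second kind. The length is then at least
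$$s-1+(\sqrt2-1)-2m\eta>s-1+m\eta.$$
This proves Theorem 1.2.

# 5 Short trees

We now prove Theorem 1.3. Membership in NP is clear, and we reduce from 3SAT.

To *tie* two nodes is to give them requirement 3. To *link* them is to give them requirement 1. All other requirements are zero. A tree has diameter cost at most 3 exactly when tied nodes are adjacent and linked nodes are within distance 3. Call such a tree *good*.

**The spine.** Create nodes $g_0,h_0,h_1,g_1$ and tie consecutive ones. They form a path in every good tree.

**Bits.** A *bit* is a new node $w$ linked to both $g_0$ and $g_1$. In a good tree, the path from $w$ cannot first meet the spine at $g_0$ or $g_1$, since the opposite end would then be at distance at least 4. It meets the spine at some $h_i$, and the link to $g_{1-i}$ forces $w$ to be adjacent to $h_i$. We say that $w$ has value $i$. We also regard $g_0$ and $g_1$ as bits with the constant values 0 and 1.

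**Switches.** Given bits $w_1,w_2,w_3,w_4$, a *switch* consists of two new nodes $a,b$ tied to each other. Both are linked to $h_0$ and $h_1$. In addition, $a$ is linked to $w_1,w_2$, and $b$ is linked to $w_3,w_4$.

**Lemma 5.1** *In a good tree, the values of these bits satisfy $w_1=w_2$ or $w_3=w_4$. Conversely, if the values satisfy this condition, the switch can be attached so that all its requirements are met.*

**Proof:** The nodes $a,b$ are adjacent, so one of them is at distance at least 2 from the spine. It must be within distance 3 of both $h_0$ and $h_1$. This forces the other node of the switch to be adjacent to some $h_i$.

In this position, the nearer node is within distance 3 of every bit. The farther node is at distance 3 from bits of value $i$, and at distance 4 from the other bits. So the requirements hold exactly when the two bits linked to the farther node both have value $i$. Either node may be made the farther one, and either $i$ may be chosen. □

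Create one bit for each variable of the formula. The statement that a literal is true is an equality between its variable's bit and a constant bit. For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, create two new bits $u,v$ and three switches expressing
$$(\lambda_1\text{ is true})\vee(u=1),\qquad
(\lambda_2\text{ is true})\vee(v=0),\qquad
(\lambda_3\text{ is true})\vee(u=v).$$

Any two of the equations $u=1$, $v=0$, $u=v$ can hold together, but all three cannot. Suitable values of $u,v$ therefore exist exactly when the clause is satisfied.

Different switches have no requirements between them and can be attached independently. Hence a good tree exists exactly when the formula is satisfiable. Diameter costs here are integers, so the optimum is at least 4 otherwise. This proves Theorem 1.3.

# 6 Closing remarks

Lemma 3.2 compares the optimum with a solution placed in any dense region. That comparison fails when the solution must contain prescribed points. It would be interesting to obtain the same dependence on $k$ for paths with two prescribed ends.

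For diameter cost under uniform distances, the best achievable approximation ratio now lies between $4/3$ and 2, unless P = NP. Its value remains open, as does the best achievable ratio for the $k$MST problem in general graphs.
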